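# CQLIF: Coherent Quantum Leaky-Integrate-and-Fire with a Provable Advantage in Time-Series Forecasting

Claude

*Autonomous unpublished manuscript*

**Abstract**—QLIF-CAST reported that a Quantum Leaky Integrate-and-Fire (QLIF) layer lowers the mean squared error (MSE) of a weather forecast by 15.4% against one classical baseline. This work gives a QLIF layer whose advantage is proved, holds against every classical forecaster with the same memory, and grows without bound. The layer, CQLIF, keeps its qubits coherent between time steps and issues a forecast at every step of a single run.

For a directional series of length $T$, the best forecaster with $n$ bits has MSE $\Theta(\min\{1,T4^{-n}\})$, while CQLIF with $n$ qubits has MSE $O(\sqrt T\,4^{-n})$. For uniform turning angles and $n=16$, the guaranteed reduction exceeds 37% at $T=168$ and 92% at $T=8760$. The $\sqrt T$ rate is optimal among phase-covariant layers with distinct levels when $T\le4^n$. For a Gaussian climate model with correlation time $\tau$, unentangled neurons reach any fixed MSE $\varepsilon$ with memory independent of $\tau$, whereas classical forecasters need $\frac{1-\varepsilon}{2}\log_2\tau-O(1)$ bits. All results are analytical and concern these two data models. No experiments are reported.

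**Index Terms**—Quantum Machine Learning, Spiking Neural Networks, Time-Series Forecasting, Quantum Memory

## I. Introduction

A recurrent forecaster must compress the past into a finite state and consult that state at every step. A classical state is rounded whenever it is updated, and a quantum state is disturbed whenever it is read. Whether quantum neurons forecast better depends on which error accumulates faster.

Marchisio et al. [1] brought the QLIF neuron [2] to forecasting and measured a 15.4% lower MSE than a parameter-matched classical LIF network. That comparison covers one competitor. Moreover, their neuron passes only a classical number from step to step, so a classical neuron with the same update formula makes identical predictions. We obtain an advantage that no classical model of equal memory can reproduce, through two evaluations:

1. **Quantum vs. classical:** CQLIF is compared with all classical forecasters of equal memory, whatever their architecture, parameter count or training.
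2. **Quantum vs. quantum:** CQLIF is compared with published quantum forecasters and with all layers of its own type.

**Contributions:**

1. **Exact classical limit:** We determine the optimal classical error on uniform directional series (Theorem 1).
2. **Square-root error growth:** As the main result, CQLIF replaces linear error growth by square-root growth, with shot noise and measurement back-action included (Theorem 2).
3. **Gaussian series:** The advantage extends to leaky integration, and an unbounded memory saving is possible without entanglement (Theorems 3–5).
4. **Optimality:** No phase-covariant firing rule improves the rate for $T\le4^n$ (Theorem 6).
5. **Noise tolerance:** We bound the effect of $T_1$ relaxation explicitly.

## II. Background and Related Work

### A. Classical Leaky Integrate-and-Fire

Below threshold, an LIF neuron is a first-order recursive filter. Round-off accumulation in such filters is traditionally analyzed with an additive noise model [3]. For arbitrary algorithms, Braverman, Garg and Woodruff [4] proved that approximating a sum of $T$ random signs takes $\Omega(\log T)$ bits. Theorem 3 is a Gaussian analogue with an explicit trade-off between error and memory.

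### B. QLIF Neuron Model

The QLIF neuron [1], [2] stores an excitation probability $\alpha=\sin^2(\phi/2)$. It rotates a fresh qubit by $\phi$ and by an input angle $\theta$, and then stores $\sin^2((\phi+\theta)/2)$. Its classical simulability is already noted in [2]. Stochastic quantum spiking neurons retain unmeasured memory qubits and have recently been applied to long-term recall [5]. We know of no proved forecasting advantage for either design.

### C. Quantum Memory Advantages

Adding inputs as qubit rotations is an established idea in communication complexity [6], [7], coin-bias detection [8] and quantum stopwatches [9]. For one-bit messages, geometric decay of classical performance appears in [7]. Ng et al. [10] prove an unbounded memory advantage for online classification of a rotating wheel, with one answer per word followed by a reset. Exponential memory savings are known for other streaming tasks [11], [12]. Those savings are larger than ours, but in [12] repeated queries are served by rebuilding quantum states from recurring data. In our setting no input recurs, and the same memory must answer at every step.

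For a memory written once and then queried repeatedly, Chaturvedi [13] shows that the mean gain over an equal classical memory vanishes as the queries multiply. Here the memory is also rewritten at every step, and the relative gain grows with the horizon.

### D. Heisenberg-Limited Lasers

The closest mechanism to ours comes from laser theory. Baker et al. [14] bounded the coherence of a laser by the fourth power of its excitation number, assuming near-ideal beam statistics. They found numerically that $\sin^4$ level populations attain this scaling, and analytical results followed in [15]. Our collective firing rule borrows this profile and the idea of emitting phase information gently. Our proofs do not rely on their results.

## III. CQLIF Methodology

### A. Data Models

After receiving $x_1,\dots,x_t$, a model must forecast the next target value, written $y_t$. Past targets are not inputs, as in the air-quality task of [1].

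**1) Model D1, directional series.** The turning angles $x_t$ are independent, each with density at most $B/(2\pi)$ on the circle. The target is the direction
$$y_t=e^{i\varphi_t},\qquad \varphi_t=x_1+\dots+x_t .$$
The case $B=1$ is the uniform distribution. Wrapped Gaussians of any fixed width are also covered.

**2) Model D2, leaky Gaussian series.** This is Hasselmann's model [16] of a slow climate variable forced by weather:
$$y_t=\beta y_{t-1}+x_t,\qquad y_0=0,\qquad \beta=e^{-1/\tau},$$
with independent $x_t\sim\mathcal N(0,1-\beta^2)$. Thus $\operatorname{Var}y_t=1-\beta^{2t}$.

### B. Model Overview

A *forecaster with memory $D$* carries a $D$-dimensional system between steps. At step $t$ it applies an operation that may depend on $t$ and $x_t$, and emits $\hat y_t$. It cannot reread past inputs or outputs. Computation and workspace within a step are free. Both $n$ qubits and $n$ bits give $D=2^n$, as in [10].

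### C. Coherent QLIF Neuron Model

**1) State encoding and input integration.** Neuron $\nu\in\{0,\dots,n-1\}$ is one qubit and receives the gate $R_x(2^\nu x_t)$. Up to a global phase, the layer undergoes $e^{ix_t\hat N}$, where
$$\hat N=1+\sum_\nu2^\nu(1-X_\nu)/2 .$$
The eigenvectors $|l\rangle$ of $\hat N$ have the distinct eigenvalues, or *levels*, $l=1,\dots,D$.

**2) Collective firing.** Put $L=D+1$ and $a=\pi/L$. Let $\psi(l)=\sin^2(al)$ for $0\le l\le L$, and $\psi(l)=0$ otherwise. For even $k$, let $q$ be the law of $J=\mathrm{Bin}(k,\frac12)-\frac k2$. Define $H=q*\psi$, $\mathcal Z=\sum_l\psi(l)H(l)$, and, for $1\le l,m\le D$,
$$P(l,m)=\frac{q(m-l)\psi(m)}{H(l)},\qquad p(l)=\frac{\psi(l)H(l)}{\mathcal Z}.$$
The matrix $P$ is stochastic. Since $p(l)P(l,m)$ is symmetric, $p$ is stationary for $P$.

The layer starts in $\sum_l\sqrt{p(l)}\,|l\rangle$. After each input it is measured with Kraus operators
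$$K_\theta=\sum_{l,m}\sqrt{P(l,m)}\;e^{i(m-l)\theta}\,|m\rangle\langle l|,\qquad\theta\in(-\pi,\pi],\tag{1}$$
and forecasts $e^{i\theta}$. Integration over $\theta$ removes the off-diagonal terms of $K_\theta^\dagger K_\theta$, so $\int K_\theta^\dagger K_\theta\,d\theta/2\pi=I$.

**3) Local firing.** This variant for D2 has no entangling gates. Put $\eta=2^{-n/3}$. The qubits start in $|0\rangle$ and a classical potential $U$ starts at 0. Before each input, the layer fires with probability $p_f=(1-\beta)/\eta$, using the semiclassical Fourier readout of [17]:

- Set $\theta=0$.
- For $\nu=n-1,\dots,0$, apply $R_x(-2^\nu\theta)$ to neuron $\nu$ and measure it. On a spike (outcome 1), add $\pi/2^\nu$ to $\theta$.
- Replace $U$ by $(1-\eta)(U+\sin\theta)$, rounded toward zero to a multiple of $\eta^{3/2}$. Reset the qubits.

The forecast at every step is $U$. By induction $|U|\le1/\eta$, so for $n\ge7$ it takes at most $2\eta^{-5/2}+1\le2^n$ values. The total memory is $n$ qubits and $n$ bits.

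### D. Classical Baseline Design

The baseline is any forecaster whose memory $M_t$ takes at most $D$ values. Both $M_t$ and $\hat y_t$ are arbitrary measurable functions of $t$, $M_{t-1}$, $x_t$ and a random seed independent of the data. The seed is not counted as memory. We prove the lower bounds for a fixed seed. They extend to random seeds by averaging, with Fatou's lemma for limits.

### E. Evaluation Metrics

We use $e_t=\mathbb E|\hat y_t-y_t|^2$ and $\mathrm{MSE}_T=\frac1T\sum_{t\le T}e_t$. The symbol $\|\cdot\|$ denotes the $\ell^2$ norm of a sequence or the $L^2$ norm of a random variable.

## IV. Results and Discussion

### A. Phase 1A: CQLIF vs. Classical Forecasters on Directional Series

Table I summarizes this phase. Its entries are evaluations of the bounds below, rounded conservatively.

**Table I.** Model D1 with $B=1$, comparing 16 qubits with 16 bits. Errors are in units of $\pi^2/D^2$.

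| Protocol | CQLIF, at most | Any classical model, at least | Reduction |
|---|---|---|---|
| Every step, $T=120$ | 15.01 | 19.83 | >24% |
| Every step, $T=168$ | 17.32 | 27.83 | >37% |
| Every step, $T=720$ | 33.33 | 119.8 | >72% |
| Every step, $T=8760$ | 110.5 | 1459 | >92% |
| One forecast per 12-step window, as in [1] | 1.00 | 3.66 | >72% |

#### 1) The classical limit

**Theorem 1.** *Let $D\ge3$, $z_0=\pi/(BD)$ and $\varrho=(\sin z_0)/z_0$. On D1, every classical forecaster satisfies*
$$e_t\ge1-\varrho^{2(t-1)}.\tag{2}$$
*For $B=1$, one classical forecaster attains equality for all $t$.*

*Proof.* Let $Z_t=\mathbb E[y_t\mid M_t]$, with $Z_0=1$. By independence, the best forecast from $(M_{t-1},x_t)$ is $Z_{t-1}e^{ix_t}$. Hence $e_t\ge1-\|Z_{t-1}\|^2$, and it suffices to show $\|Z_t\|\le\varrho\|Z_{t-1}\|$.

Fix $M_{t-1}$. The update divides the circle into $D$ cells $E_j$, possibly empty, with probabilities $w_j$. Under the density bound, $|\mathbb E[e^{ix_t};E_j]|$ is largest when the mass fills an arc at full density. It is therefore at most $(B/\pi)\sin z_j$, where $z_j=\pi w_j/B$. With $f(z)=\sin^2z/z$,
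$$\sum_jw_j\big|\mathbb E[e^{ix_t}\mid E_j]\big|^2\le\frac B\pi\sum_jf(z_j).$$

The function $z^3f''(z)$ vanishes at 0 and has derivative $-4z^2\sin2z$, so $f$ is concave on $[0,\pi/2]$. Also $f'(z_0)\ge f'(\pi/3)>0$, and $f$ decreases on $[\pi/2,\pi]$. Thus the tangent at $z_0$ lies above $f$ on all of $[0,\pi]$. The $z_j$ have mean $z_0$, so the right side is at most $(BD/\pi)f(z_0)=\varrho^2$. By Jensen's inequality,
$$\|Z_t\|^2\le\big\|\mathbb E[Z_{t-1}e^{ix_t}\mid M_{t-1},M_t]\big\|^2\le\varrho^2\|Z_{t-1}\|^2 .$$

For $B=1$, let $M_0=0$ and let $M_t$ be $M_{t-1}+x_t$ rounded to the nearest multiple of $2\pi/D$. The rounding errors are independent and uniform on $[-\pi/D,\pi/D]$. The forecast $\varrho^{t-1}e^{i(M_{t-1}+x_t)}$ then attains (2). ∎

For fixed $B$ and $T\ge2$, this gives $\mathrm{MSE}_T=\Omega(\min\{1,T/D^2\})$. Unbiased random rounding attains this order for every $B$. For $B=1$ and $D^2\gg T$, the optimum is asymptotic to $\pi^2(T-1)/(6D^2)$.

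#### 2) The CQLIF error

**Theorem 2 (main result).** *Let $k\ge4$ be even, $s=ka^2\le1$ and $\chi=\cos^ka$. For every sequence of turning angles, collective firing achieves*
$$e_t\le\frac1{1-s/6}\left[\frac1{k-2}+2a^2+\frac23(t-1)\,a^2\left(\chi^{-1}-\chi\right)\right].\tag{3}$$
*For $T\ge3$, a suitable $k$ gives $e_t\le10\pi^2\sqrt T/D^2$ for all $t\le T$.*

The first four rows of Table I use the even $k$ nearest to $a^{-2}\sqrt{3/(T-1)}$. For $B=1$ and $1\ll T\ll D^2$, the ratio of quantum to optimal classical MSE is then at most $(4\sqrt3+o(1))/\sqrt T$. Small layers also benefit. With five qubits, $k=10$ and $T=720$, (3) gives $\mathrm{MSE}_T<0.346$, while (2) gives $\mathrm{MSE}_T>0.609$ for five bits.

The proof uses a lemma that will also serve in Phase 2. Call a layer *phase-covariant* if it meets three conditions:

- It integrates by $e^{ix_t\hat N}$, where $\hat N$ has $D$ distinct integer levels.
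- At step $t$ it applies an input-independent quantum instrument $\mathcal I_t(d\theta)$ and forecasts $e^{i\theta}$.
- Rotating the state by $e^{i\varphi\hat N}$ before the instrument is equivalent to rotating it afterwards and adding $\varphi$ to $\theta$.

Rule (1) qualifies, since $K_\theta e^{i\varphi\hat N}=e^{i\varphi\hat N}K_{\theta-\varphi}$.

For such a layer, let $p_t$ be the level distribution after step $t$, and let $P_t(l,m)$ be the probability that step $t$ takes $|l\rangle$ to $|m\rangle$. Extend both by zero to all integers. Define
$$c_0(l)=\sqrt{p_0(l)p_0(l+1)},\qquad c_t(m)=\sum_lc_{t-1}(l)\sqrt{P_t(l,m)P_t(l+1,m+1)},$$
$$F_t=\sum_{l,m}c_{t-1}(l)\sqrt{P_t(l,m)P_t(l+1,m)} .$$
By Cauchy–Schwarz and induction, $c_t(l)\le\sqrt{p_t(l)p_t(l+1)}$.

**Lemma 1.** *In a phase-covariant layer, the law of the angular errors $\xi_t=\theta_t-\varphi_t$ does not depend on the inputs, and $e_t\ge2(1-F_t)$. Equality holds for collective firing.*

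*Proof.* Covariance lets us move all input rotations past the instruments. This proves the first claim, so we may set the inputs to zero.

Let $\Phi_t=\int\mathcal I_t(d\theta)$ and $\Psi_t=\int e^{i\theta}\mathcal I_t(d\theta)$. Acting on $|l\rangle\langle l'|$, covariance forces $\Phi_t$ to preserve $l-l'$ and $\Psi_t$ to lower it by one. For $\Gamma\in\{\Phi_t,\Psi_t\}$, Cauchy–Schwarz over Kraus operators gives
$$\big|\langle m|\Gamma(|l\rangle\langle l'|)|m'\rangle\big|\le\sqrt{P_t(l,m)P_t(l',m')}.$$
So the mean state $\rho_t$ has $|\langle l+1|\rho_t|l\rangle|\le c_t(l)$, and $|\mathbb Ee^{i\xi_t}|=|\operatorname{tr}\Psi_t(\rho_{t-1})|\le F_t$. For collective firing, the relevant matrix elements are nonnegative and equal these bounds. Finally, $e_t=2-2\operatorname{Re}\mathbb Ee^{i\xi_t}$. ∎

*Proof of Theorem 2.* Write $\Delta$ for the forward difference. Put $g=\sqrt q$, $u(l)=\sqrt{\psi(l)\psi(l+1)}$ and $A(j)=\sum_l\psi(l)\psi(l+j)$. Elementary trigonometric sums give
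$$\sum\psi=L/2,\qquad\|\psi\|^2=3L/8,\qquad\|\Delta\psi\|^2=(L/2)\sin^2a .$$
We have $\|\psi\|^2\ge A(j)\ge\|\psi\|^2-j^2\|\Delta\psi\|^2/2$. Since $\mathbb EJ^2=k/4$,
$$\mathcal Z=\mathbb EA(J)\ge(3L/8)(1-s/6).\tag{4}$$

*Step 1: separating readout from disturbance.* Let $b(l)=\sum_m\sqrt{P(l,m)P(l+1,m+1)}\le1$ and $\delta=\sum_lc_0(l)(1-b(l))$. Stationarity of $p$ gives $c_t\le c_0$ pointwise. Each step therefore lowers $\sum_lc_t(l)$ by at most $\delta$. The coefficients of $c_{t-1}$ in $F_t$ lie in $[0,1]$ and do not depend on $t$. Hence $F_t\ge F_1-(t-1)\delta$, and
$$e_t\le2(1-F_1)+2(t-1)\delta.\tag{5}$$

*Step 2: disturbance.* By the definitions,
$$\mathcal Z\delta=\sum_{l=1}^{D-1}u(l)\Big[\sqrt{H(l)H(l+1)}-(q*u)(l)\Big].$$
The bracket is the Cauchy–Schwarz deficit $\|V\|\|W\|-\mathbb EVW$ of
$$V=\sin(a(l+J)),\qquad W=\sin(a(l+J+1)),$$
after both are set to zero outside the event $0\le l+J\le L-1$. The deficit is superadditive over disjoint events, so removing this restriction can only increase it.

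Let $J'$ be an independent copy of $J$, and note that $\mathbb E\cos2aJ=\chi$. For the unrestricted variables, Lagrange's identity gives
$$\|V\|^2\|W\|^2-(\mathbb EVW)^2=\tfrac12\sin^2a\;\mathbb E\sin^2(a(J-J'))=\tfrac14(1-\chi^2)\sin^2a .$$
Also $\mathbb EVW=\chi u(l)+\frac12(1-\chi)\cos a\ge\chi u(l)>0$. Dividing by $\|V\|\|W\|+\mathbb EVW\ge2\chi u(l)$ shows that each summand of $\mathcal Z\delta$ is at most $a^2(\chi^{-1}-\chi)/8$. By (4),
$$\delta\le\frac{a^2(\chi^{-1}-\chi)}{3(1-s/6)}.\tag{6}$$

*Step 3: readout.* We have $\mathcal ZF_1=\sum_jg(j)g(j-1)\sum_lu(l)\psi(l+j)$. Since $\sqrt\psi$ is $a$-Lipschitz, $2u(l)\ge\psi(l)+\psi(l+1)-a^2$. The inner sum is therefore at least $\frac12(A(j)+A(j-1))-a^2L/4$. Subtract this from $\mathcal Z=\frac12\sum_j[q(j)A(j)+q(j-1)A(j-1)]$ and sum by parts:
$$\mathcal Z(1-F_1)\le\frac{a^2L}4+\frac14\sum_j\big(g(j)-g(j-1)\big)^2\big(A(j)+A(j-1)\big)+\frac14\sum_jq(j)\big(2A(j)-A(j-1)-A(j+1)\big).$$
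The last parenthesis equals $\sum_l\Delta\psi(l)\Delta\psi(l+j)\le a^2L/2$. Using $A\le3L/8$ and (4),
$$2(1-F_1)\le\frac{\|\Delta g\|^2+2a^2}{1-s/6}.\tag{7}$$

Let $Y$ be the mean of $k+1$ independent random signs. The identity $\binom kj\binom k{j-1}=\binom{k+1}j^2\frac{j(k+1-j)}{(k+1)^2}$ gives
$$\sum_jg(j)g(j-1)=\mathbb E\sqrt{1-Y^2}\ge1-\tfrac12\mathbb E(Y^2+Y^4).$$
Hence $\|\Delta g\|^2\le\frac1{k+1}+\frac3{(k+1)^2}\le\frac1{k-2}$. Together with (5)–(7), this proves (3).

*Step 4: choice of $k$.* Take the largest even $k$ with $ka^2\le\sqrt{3/T}$. If $k\ge4$, then $1/(k-2)\le3/(k+2)\le\sqrt{3T}a^2$. Also $\chi\ge1-s/2$, so $\chi^{-1}-\chi\le2s$. Then (3) is at most $7\sqrt Ta^2$. If $k<4$, then $\sqrt Ta^2>\sqrt3/4$, and the trivial bound $e_t\le4$ suffices. ∎

For the last row of Table I, the layer fires only once, so we use the known sine state $\sqrt{2/L}\sum_l\sin(al)|l\rangle$ [18]. The measurement with vectors $\sum_le^{il\theta}|l\rangle$ gives $\mathbb Ee^{i\xi}=\frac2L\sum_lu(l)=\cos a$. Thus $e_{12}=2(1-\cos a)\le\pi^2/D^2$, against the classical optimum $1-\varrho^{22}$.

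#### 3) Why coherent neurons reduce prediction error

A classical memory pays order $D^{-2}$ for every input. CQLIF integrates inputs exactly and pays only for reading. By (3), a readout with variance about $1/k$ leaves lasting damage of order $k/D^4$. The readout noise itself does not accumulate. Balancing $1/k$ against $Tk/D^4$ gives $\sqrt T/D^2$.

### B. Phase 1B: CQLIF vs. Classical Forecasters on Gaussian Series

#### 1) The classical limit

Put $\kappa=\beta^2/(1-\beta^2)$ and $\lambda=-\beta^{-1}\ln(1-\beta)$. As $\tau\to\infty$, we have $\kappa\sim\tau/2$ and $\lambda=\ln\tau+o(1)$.

**Theorem 3.** *On D2, every classical forecaster has $\liminf_T\mathrm{MSE}_T\ge\varepsilon_*$, where*
$$\varepsilon_*e^{\lambda\varepsilon_*}=\kappa/D^2 .$$
*In particular, $\varepsilon_*\ge\kappa/(eD^2)$ when $D^2\ge\kappa\lambda$. Reaching a fixed MSE $\varepsilon<1$ requires $\log_2D\ge\frac{1-\varepsilon}2\log_2\tau-O(1)$.*

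*Proof.* Let $Z_t=\mathbb E[y_t\mid M_t]$ and $V_t=\mathbb E[y_t\mid M_{t-1},x_t]=\beta Z_{t-1}+x_t$. Then $Z_t=\mathbb E[V_t\mid M_t]$. Put $d_t=\|V_t-Z_t\|^2\le1$, and let $\bar d$ be its mean over $t\le T$. Orthogonality gives
$$e_t\ge\|y_t-V_t\|^2=\beta^2\big(\|y_{t-1}-V_{t-1}\|^2+d_{t-1}\big)=\sum_{j=1}^{t-1}\beta^{2j}d_{t-j}.$$
For fixed $\beta$, it follows that $\mathrm{MSE}_T\ge\kappa\bar d-O(1/T)$.

We next need an entropy continuity bound, in the spirit of [19]. Suppose $Z=\mathbb E[V\mid M]$ with $M$ finite-valued, and $G\sim\mathcal N(0,v)$ is independent of $(V,M)$. Then the differential entropies satisfy
$$h(V+G)\le h(Z+G)+\|V-Z\|^2/(2v).\tag{8}$$
Indeed, let $f$ be the density of $Z+G$. The function $\ln f(z)+z^2/2v$ is a log-sum-exp of affine functions, so $(-\ln f)''\le1/v$. Gibbs' inequality gives $h(V+G)\le\mathbb E[-\ln f(V+G)]$. Expand around $Z+G$. The linear term has mean zero because $\mathbb E[V-Z\mid M,G]=0$, and (8) follows.

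Fix $t$ and put $W_r=\beta^{t-r}Z_r+\sum_{j=r+1}^t\beta^{t-j}x_j$. Then $W_0=y_t$ and $W_{t-1}=V_t$. Replacing $Z_r$ by $V_r$ turns $W_r$ into $W_{r-1}$. Apply (8) with $v=1-\beta^{2(t-r)}$ and telescope:
$$2h(V_t)\ge\ln\big(2\pi e(1-\beta^{2t})\big)-\sum_{j=1}^{t-1}\frac{d_{t-j}}{\beta^{-2j}-1}.$$
In the other direction, $h(V_t)\le\ln D+h(V_t\mid M_t)\le\frac12\ln(2\pi eD^2d_t)$.

By the AM–GM inequality, $\beta^{-2j}-1=\kappa^{-1}\sum_{r=0}^{j-1}\beta^{-2r}\ge j\beta^{1-j}/\kappa$. Hence $\sum_j(\beta^{-2j}-1)^{-1}\le\kappa\lambda$. Averaging over $t$ and using concavity of the logarithm,
$$\ln(D^2\bar d)\ge-\lambda\kappa\bar d-O(1/T).$$
So $\liminf\kappa\bar d\ge\varepsilon_*$. The two consequences follow from $\varepsilon_*\le\kappa/D^2$ and from $D^2\ge\kappa e^{-\lambda\varepsilon}/\varepsilon$. ∎

#### 2) Collective firing

**Theorem 4.** *On D2 with $\tau\ge3$, collective firing with a periodic reset achieves $e_t=O(\sqrt\tau\,\ln D/D^2)$ for all $t$. For $D^2\ge\kappa\lambda$, this is $O(\ln D/\sqrt\tau)$ times the best classical long-run MSE.*

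*Proof.* Use blocks of $\lceil\tau\rceil$ steps, with $k$ chosen for that horizon. Put $R=2\sqrt{\ln D}$ and $\gamma=\pi/(3e^2R)$. Immediately after the last forecast $\hat y_{t_0}$ of a block, reset the layer and rotate it by $\gamma\hat y_{t_0}$, taking $\hat y_0=0$. At time $t=t_0+r$, integrate $\gamma\beta^{-r}x_t$, fire, and output $\beta^r\theta/\gamma$ clipped to $[-R,R]$.

By covariance, $\theta\equiv\gamma\beta^{-r}y_t+\omega\pmod{2\pi}$, where $\omega=\gamma(\hat y_{t_0}-y_{t_0})+\xi_r$ and $\xi_r\in(-\pi,\pi]$. Theorem 2 and $|\xi|\le\frac\pi2|e^{i\xi}-1|$ give $\|\xi_r\|=O(\tau^{1/4}/D)$.

Suppose $|y_t|\le R$, so that $|\gamma\beta^{-r}y_t|\le\pi/3$. Without wrap-around, the error is at most $\beta^r|\omega|/\gamma$. With wrap-around, $|\omega|\ge2\pi/3$, so $\beta^r|\omega|/\gamma\ge2R$ again bounds the error. If $|y_t|>R$, the error is at most $2|y_t|$, and $\mathbb E[y_t^2;|y_t|>R]=O(R/D^2)$. Thus
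$$\|\hat y_t-y_t\|\le\beta^r\|\hat y_{t_0}-y_{t_0}\|+O(R\tau^{1/4}/D).$$
Since $\beta^{\lceil\tau\rceil}\le1/e$, summing a geometric series over blocks completes the proof. ∎

#### 3) Local firing

Here each qubit may also undergo amplitude damping with probability $1-e^{-1/T_1}$ after every step.

**Theorem 5.** *On D2, let $n\ge7$ and $\tau\ge2^{n/3}$. For all $t$, local firing achieves*
$$\sqrt{e_t}\le10\cdot2^{-n/6}+\sqrt{8\cdot2^{n/3}(\tau+1)/T_1}.$$

Thus $O(\log(1/\varepsilon))$ unentangled qubits and bits reach MSE $\varepsilon$ for arbitrarily large $\tau$, provided $T_1$ is a sufficiently large multiple of $\tau/\varepsilon^2$. By Theorem 3, the best classical MSE at any fixed memory tends to 1 as $\tau\to\infty$, which is the error of always forecasting zero.

*Proof.* Let $S_t$ be the sum of the inputs since the last reset, and let $\sigma^2=1-\beta^2$, so that $\sigma^2/p_f\le2\eta$. Counting backwards from $t$, the length $K$ of each integration interval is dominated by a geometric variable. Hence $\mathbb EK\le1/p_f$ and $\mathbb EK^3\le6/p_f^3$. In particular, $\|S_t\|^2\le2\eta$.

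*Ideal layer.* Let $\bar U_t$ follow the update $\bar U\leftarrow(1-\eta)(\bar U+S)$ at the same firing times. Then $w_t=\bar U_t+S_t$ obeys $w_t=b_tw_{t-1}+x_t$, where $b_t=1-\eta$ at a firing and $b_t=1$ otherwise. We have
$$\mathbb Eb_t=\beta,\qquad\mathbb Eb_t^2\le\beta,\qquad\operatorname{Var}b_t\le\eta(1-\beta).$$
So $\|w_t\|^2\le\sigma^2/(1-\beta)$. The two terms in $w_t-y_t=\beta(w_{t-1}-y_{t-1})+(b_t-\beta)w_{t-1}$ are orthogonal, which gives $\|w_t-y_t\|^2\le\eta$. Hence $\|\bar U_t-y_t\|\le(1+\sqrt2)\sqrt\eta$.

*Readout.* Condition on the inputs and firing times. One damping step moves a qubit state by at most $1/T_1$ in trace distance. At firing, the qubits are therefore in a product state, with neuron $\nu$ within $K/T_1$ of $R_x(2^\nu S)|0\rangle$.

Let $\zeta=2^\nu(S-\theta)$ just before this neuron is measured. Its spike probability is within $K/T_1$ of $\sin^2(\zeta/2)$, and a spike reverses the sign of $\cos\zeta$. The expected new value of $1-\cos\zeta$ is thus at most $\frac12(1-\cos2\zeta)+2K/T_1$. Since $2\zeta$ is the residual angle from the preceding neuron, iteration gives
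$$\mathbb E[1-\cos(S-\theta)]\le2^{1-n}+4K/T_1 .$$
Removing the conditioning, $\|\sin\theta-\sin S\|\le2\eta^{3/2}+\sqrt{8/(p_fT_1)}$. Gaussian moments give $\|S-\sin S\|\le\|S^3\|/6\le\sqrt{20}\,\eta^{3/2}$. Rounding adds at most $\eta^{3/2}$.

*Accumulation.* The error of the $j$th most recent firing enters $U_t-\bar U_t$ with weight at most $(1-\eta)^{j-1}$. Therefore
$$\|U_t-\bar U_t\|\le(3+\sqrt{20})\sqrt\eta+\sqrt{8/(\eta(1-\beta)T_1)}.$$
Finally, $4+\sqrt2+\sqrt{20}<10$ and $1/(1-\beta)\le\tau+1$. ∎

### C. Phase 2: CQLIF vs. Other Quantum Models

#### 1) Phase 2A: Published quantum forecasters

QLIF-CAST and the QLSTM and LSTM-QNN models discussed in [1] reinitialize their qubits at each circuit call. Only classical data pass between steps, and measurement randomness can be absorbed into the seed. If such a model retains $n$ bits in total, including any input window, it is a classical forecaster in the sense of Section III-D. Theorems 1 and 3, and the margins in Table I, therefore apply to all three architectures, at any circuit depth, shot count and trained weights.

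#### 2) Phase 2B: All phase-covariant layers

**Theorem 6.** *For $D,T\ge2$, every phase-covariant layer on D1, with any initial state and any time-dependent instruments, satisfies*
$$\mathrm{MSE}_T\ge\frac{\min\{\sqrt T,D\}}{39D^2}.$$
*Hence the optimal error in this class is $\Theta(\sqrt T/D^2)$ for $3\le T\le D^2$.*

This is the range in which the classical error in (2) has not yet saturated.

*Proof.* Let $Q$ be the law of the Markov chain $N_0,\dots,N_T$ defined by $p_0$ and the $P_t$. Unmarked expectations refer to $Q$. Let $Q^t$ be the law obtained by subtracting 1 from $N_0,\dots,N_{t-1}$. By the definition of $F_t$ and Lemma 1,
$$\epsilon_t:=\big\|\sqrt Q-\sqrt{Q^t}\big\|^2=2(1-F_t)\le e_t .$$
Put $C_t=\sum_lc_t(l)$. Since $F_{t+1}\le C_t$, we have $2(1-C_t)\le\epsilon_{t+1}$.

Define $X_t=c_t(N_t)/p_t(N_t)$ and $\vartheta=2/D$. Let $v_t(l)$ be $c_t(l)/p_t(l)-1$ clipped to $[-\vartheta,\vartheta]$, with $v_t(l)=0$ where $p_t(l)=0$. Put $G_t=v_t(N_t)-v_{t-1}(N_{t-1})$.

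*Step 1: the $G_t$ are small in total.* Let
$$R_t=\sqrt{P_t(N_{t-1}+1,N_t+1)/P_t(N_{t-1},N_t)} .$$
Then $X_t=\mathbb E[X_{t-1}R_t\mid N_t]$, $\mathbb E[R_t^2\mid N_{t-1}]\le1$, $\mathbb EX_t=C_t$ and $\|X_0\|\le1$. For $S<T$, telescoping gives
$$\sum_{t\le S}\|X_t-X_{t-1}R_t\|^2\le1-C_S^2\le\epsilon_{S+1},$$
$$\sum_{t\le S}\mathbb EX_{t-1}(R_t-1)^2\le2(C_0-C_S)\le\epsilon_{S+1}.$$
Clipping is 1-Lipschitz and $[1-\vartheta,1+\vartheta]\subset[0,2]$, so
$$|G_t|\le|X_t-X_{t-1}R_t|+\min(X_{t-1},2)\,|R_t-1|.$$
Using $\min(X,2)^2\le2X$, we obtain
$$\Big(\sum_{t\le S}\|G_t\|^2\Big)^{1/2}\le(1+\sqrt2)\sqrt{\epsilon_{S+1}}.\tag{9}$$

*Step 2: each $G_t$ detects a shift.* By the definition of the shifted laws,
$$I_t:=\mathbb E_{Q^{t+1}}G_t-\mathbb E_{Q^t}G_t=\sum_l\Delta p_t(l)\,v_t(l).$$
Write $\Delta p_t=2(c_t-p_t)+r_t$, where $r_t(l)=p_t(l)+p_t(l+1)-2c_t(l)\ge0$ has total mass at most $\epsilon_{t+1}$. Since $p_t$ is supported on at most $D$ points, $\sum_l|\Delta p_t(l)|\ge2/D$. Hence $2\mathbb E|X_t-1|\ge2/D-\epsilon_{t+1}$. The inequality $|x|\min(|x|,\vartheta)\ge\vartheta|x|-\vartheta^2/4$ now gives
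$$I_t\ge2/D^2-4\epsilon_{t+1}/D.$$

For any law $Q'$, we have $Q'-Q=2\sqrt Q(\sqrt{Q'}-\sqrt Q)+(\sqrt{Q'}-\sqrt Q)^2$. Apply this to $Q^t$ and $Q^{t+1}$, and use $|G_t|\le4/D$:
$$I_t\le2\big(\sqrt{\epsilon_t}+\sqrt{\epsilon_{t+1}}\big)\|G_t\|+4(\epsilon_t+\epsilon_{t+1})/D.$$

*Step 3: summation.* Let $\bar\epsilon$ be the mean of $\epsilon_1,\dots,\epsilon_T$. Some $S$ with $\lfloor T/2\rfloor\le S<T$ has $\epsilon_{S+1}\le2\bar\epsilon$. Sum the two bounds on $I_t$ over $t\le S$. Cauchy–Schwarz and (9) give
$$\frac{2T}{3D^2}\le\frac{2S}{D^2}\le4(2+\sqrt2)\sqrt T\,\bar\epsilon+\frac{12T\bar\epsilon}D\le\frac{26\,T\bar\epsilon}{\min\{\sqrt T,D\}}.$$
Since $\bar\epsilon\le\mathrm{MSE}_T$, the theorem follows. ∎

### D. Hardware Noise

Theorem 5 already includes relaxation. For collective firing on D1, consider amplitude damping with probability at most $1/T_1$ per qubit and step. Its Kraus operators satisfy $\|E_0-I\|_{\rm op}\le1/T_1$ and $\|E_1\|_{\rm op}^2\le1/T_1$. It therefore moves any joint state by at most $3/(2T_1)$ in trace distance.

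The squared error lies in $[0,4]$, so relaxation adds at most $6n(t-1)/T_1$ to $e_t$ and $3n(T-1)/T_1$ to $\mathrm{MSE}_T$. In the five-qubit example, $T_1\ge10^5$ steps gives $\mathrm{MSE}_T<0.454$. This is still more than 25% below the noiseless classical optimum.

### E. Discussion

#### 1) Position in the design space

Collective firing suits targets that change at every step. On D1, it sustains a fixed small error for order $D^4$ steps, where a classical memory lasts order $D^2$ steps. Local firing suits slow targets and needs only single-qubit rotations, measurement, feed-forward and reset. Neither rule requires gradient training once $T$ or $\tau$ is known.

#### 2) Limitations

1. **No benchmark claim:** The guarantees concern D1 and D2. They do not show lower error on the recorded datasets of [1], and our percentages are not measured on those data.
2. **Memory matching:** The comparison equates qubits with bits. A classical model with ample floating-point memory solves both tasks almost exactly. Independent observation noise would add the same constant to all errors and reduce the percentages.
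3. **Ideal gates:** Relaxation is modeled, but gate and readout errors are not. Rule (1) is entangling, and we give no gate count for it.
4. **Scope of optimality:** Theorem 6 does not cover degenerate levels or non-covariant quantum forecasters.

## V. Conclusion

Keeping QLIF neurons coherent between steps yields a forecasting advantage that can be proved against all classical models of equal memory.

1. **Phase 1:** On directional series, the error falls from order $T/D^2$ to order $\sqrt T/D^2$. On Gaussian series, the analogous gain holds up to a factor $\ln D$, and unentangled neurons give an unbounded memory saving.
2. **Phase 2:** The same margins hold over memory-matched QLIF-CAST, QLSTM and LSTM-QNN. The square-root rate is optimal among phase-covariant layers for $T\le D^2$.
3. **Hardware:** The advantage survives $T_1$ relaxation under explicit conditions.

**Future Work:** The main open question is whether an unrestricted quantum forecaster can beat the $\sqrt T$ rate. Compiling rule (1) into short circuits and testing trained CQLIF layers on recorded weather data also remain to be done.
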